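# The algebraic crossing number and the composite braid theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones asked whether all minimal braid representatives of a link have the same algebraic crossing number. Kawamuro proved that this property passes to cables and connect sums, and that it holds for infinitely many links on which the Morton–Franks–Williams inequality is not sharp. Dynnikov–Prasolov and LaFountain–Menasco later proved it for all links.

We give a short proof for all links, in the strong form conjectured by Kawamuro. It uses the composite braid theorem, whose proof we include, and the Morton–Franks–Williams inequality for the unknot and one four-crossing link. We then recover Kawamuro's theorems.

## 1 Introduction

The *braid index* $b_{\mathcal K}$ of an oriented link type $\mathcal K$ is the smallest number of strands in a closed braid representing it. For a closed braid $K$, let $b_K$ be its number of strands and $c_K$ its *algebraic crossing number*, the exponent sum of a braid word. We call $K$ *minimal* if $b_K=b_{\mathcal K}$. Jones [J] raised the following.

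**Question.** *Do all minimal representatives of a link type have the same algebraic crossing number?*

Early positive answers covered positive braids with a full twist [FW], two-bridge and fibered alternating links [Mu], and closed 3-braids [BM2]. Kawamuro [K1] conjectured a stronger statement (see also [MT]) and showed that both versions pass to cables and connect sums. The stronger statement was proved by Dynnikov and Prasolov [DP] and independently by LaFountain and Menasco [LM]. We give a simpler proof.

**Theorem 1.1.** *If closed braids $K$ and $K'$ represent $\mathcal K$, then*
$$|c_K-c_{K'}|\le b_K+b_{K'}-2b_{\mathcal K}.$$
*In particular, all minimal representatives have the same algebraic crossing number $c_{\mathcal K}$. The pairs $(b_K,c_K)$ that occur are exactly $(b_{\mathcal K}+x+y,\ c_{\mathcal K}+x-y)$ with integers $x,y\ge0$.*

Normalize the HOMFLYPT polynomial by $v^{-1}P_+-vP_-=zP_0$ and $P_{\rm unknot}=1$, and let $d_-\le d_+$ be its extreme degrees in $v$. Put
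$$s(K)=c_K-b_K+1,\qquad t(K)=c_K+b_K-1 .$$

**Theorem 1.2** (The MFW inequality [M, FW]). *Every closed braid $K$ satisfies $s(K)\le d_-\le d_+\le t(K)$. The same holds for any diagram $K$ if $b_K$ is its number of Seifert circles.*

Hence the *deficit* $b_{\mathcal K}-\frac12(d_+-d_-)-1$ is nonnegative. The inequality is *sharp* when the deficit is zero. The main results of [K1] can now be stated without their uniqueness hypotheses.

**Theorem 1.3.** *The conclusions of Theorem 1.1 hold for the following.*

1. *Certain knots, and certain prime links, of arbitrarily large deficit.*
2. *All cables. For the $(p,q)$-cable of a nontrivial knot, $c_{\mathcal K_{p,q}}=(p-1)q+p\,c_{\mathcal K}$.*
3. *All connect sums. Moreover $c_{\mathcal K\#\mathcal L}=c_{\mathcal K}+c_{\mathcal L}$.*

In Section 2 we prove Theorem 1.1. Negative stabilization preserves $t$ but lowers $s$. Whenever it is needed, we thread a ring through the new loop. This adds a connect summand and raises $s$ by the most that the summand can carry. At the end the composite braid theorem removes the summands, and leaves a braid with $s\ge s(K')$ and $t\le t(K)$.

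The closest earlier proof is [LM], which also starts from stabilizations of opposite signs. It first constructs embedded annuli between two braids by simplifying foliated clasp discs. It then simplifies the annuli, using five kinds of tiles and a separate checkerboard case. The rings, which appear to be new, replace all of this by three lemmas on braid words and the simplification of a sphere. Apart from general position, the proof of Theorem 1.1 quotes only Markov's theorem [B] and Theorem 1.2.

In Section 3 we construct the examples for Theorem 1.3(1). We also give a short proof of Kawamuro's non-sharpness theorem for the Birman–Menasco diagram.

## 2 Uniqueness of the algebraic crossing number

### 2.1 Markov moves

Closed braids are taken up to braid isotopy, and a word also denotes its closure. A *sub-braid* is a union of components. A stabilization is specified by a sign and an arc in a page from the braid to the axis. Stabilizations along arcs in different pages commute.

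Write $\sim$ for conjugacy, and $\approx$ for the equivalence generated by conjugacy and positive stabilization. Thus $\approx$ preserves $s$. For adjacent generators $x,y$ we often use $yxy^k=x^kyx$.

The first two lemmas are known; compare [BW] and the stable equivalence theorem of [FT].

**Lemma 2.1** (Positive flype). *For $P,Q\in B_n$, $y=\sigma_n$ and $k\in\mathbb Z$, we have $Py^kQy\approx PyQy^k$.*

*Proof.* The generator $u=\sigma_{n+1}$ commutes with $P$ and $Q$, so
$$Py^kQy\approx Py^{k-1}uyQy=Puyu^{k-1}Qy\sim PyQu^{k-1}yu=PyQyuy^{k-1}\approx PyQy^k.\qquad\square$$

**Lemma 2.2.** *If $K$ and $K'$ represent the same link type, then $\approx$ and negative stabilizations turn $K'$ into an iterated negative stabilization of $K$.*

*Proof.* We first show that any two negative stabilizations on the same component are related by $\approx$. Write them as $Yy^{-1}$ and $gYg^{-1}y^{-1}$, with $Y,g\in B_n$ and $y=\sigma_n$. Replacing $g$ by some $gY^j$, we may assume that its permutation fixes $n$. Such braids are generated by $B_{n-1}$, which commutes with $y$, and by $x^2$, where $x=\sigma_{n-1}$. For $g=x^2$, Lemma 2.1 gives
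$$x^2Yx^{-2}y^{-1}\sim Yx^{-1}\,y\,x^{-1}y^{-1}x\approx Yx^{-1}y^{-1}x^{-1}y\,x=Yy^{-1}.$$

Now take a sequence of Markov moves from $K'$ to $K$. Suppose a negative destabilization $K_1\to K_2$ is followed by a move $K_2\to K_3$ of another kind.

If that move is a stabilization, then $K_1$ and $K_3$ are both stabilizations of $K_2$. Performing both gives a stabilization of $K_1$ that destabilizes negatively to $K_3$.

If it is a positive destabilization, let $K_2'$ be a negative stabilization of $K_3$ on the component stabilized in $K_1$. Performing both stabilizations on $K_3$ gives a positive stabilization of $K_2'$ that is also a negative stabilization of $K_2$. By the first paragraph, $K_1\approx K_2'$.

In either case the negative destabilization has been postponed, and no new one has been created. So all of them can be moved to the end, starting with the last. $\square$

The next lemma plays a role similar to that of the microflypes in [LM].

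**Lemma 2.3.** *Let $K$ be a sub-braid of $L$, and let $K\approx K'$. Then $L\approx L'$ by moves that carry $K$ to a sub-braid $K'$ of $L'$.*

*Proof.* Put $C=L\setminus K$. Braid isotopies of $K$ extend to $L$, and a stabilizing arc can be chosen to miss $C$. So assume that $K'$ is a positive destabilization of $K$.

Place the strands of $C$ first. Then $L$ is a word for $K$ followed by a braid in which only $C$ moves. The latter is a product of crossings within $C$ and loops of a strand of $C$ around one strand of $K$. With $N=b_L$ and $x=\sigma_{N-1}$, we can therefore write
$$L=x\,W_0\,x^{e_1}W_1\cdots x^{e_k}W_k,\qquad W_i\in B_{N-1},\quad e_i=\pm2, \tag{1}$$
with these properties:

- The first $x$ is a crossing of $K$ with itself.
- Each *hook* $x^{e_i}$ involves one strand of $K$ and one of $C$.
- Deleting $C$ from $W_0\cdots W_k$ gives $K'$.

We induct on $k$. If $k=0$, destabilize $L$. Otherwise put $y=\sigma_N$, $e=e_1$ and $U=W_1x^{e_2}\cdots W_k$. By Lemma 2.1,
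$$xW_0x^eU\approx xW_0x^eyU=xy(W_0x)y^e(x^{-1}U)\approx xy^e(W_0x)y(x^{-1}U).$$
Conjugating by $y$ gives
$$x^{e-1}\,y\,x\,W_0\,x\,U', \tag{2}$$
where $U'=yUy^{-1}$ is $U$ with each hook $x^{e_i}$ replaced by $x^{-1}y^{e_i}x$. Read cyclically from its first $y$, this word has the form (1), with $N+1$ strands and $k-1$ hooks.

The moves leave the strands through $W_0$ untouched, and these identify the components. In (2), the strand in position $N$ beside $W_0$ enters $U'$ where the $C$-strand of the first hook entered $U$. It therefore belongs to $C$. It follows that every letter $x^{\pm1}$ outside the $W_i$ in (2) involves a strand of $C$, and that the three properties persist. $\square$

### 2.2 Rings and the proof of Theorem 1.1

For $P\in B_a$ and $Q\in B_{a'}$, let $P\#Q\in B_{a+a'-1}$ consist of $P$ on the first $a$ strands followed by $Q$ on the last $a'$. It represents a connect sum, and both $s$ and $t$ are additive under $\#$. We prove the following in Section 2.3.

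**Theorem 2.4** (The composite braid theorem [BM1]). *Let a sphere $S$ meet a closed braid $L$ transversely in two points. Then $(L,S)$ is isotopic to a closed braid $P\#Q$ together with the sphere separating its two summands. Each sub-braid has the same $b$ and $c$ before and after the isotopy.*

Let $\mathcal H$ be the link type of
$$\eta=\sigma_1^{-1}\sigma_2\sigma_1^2\sigma_2\in B_3 .$$
It consists of the unknot $\sigma_1^{-1}$ and a *ring* encircling both of its strands. The skein relation at $\sigma_1^2$ produces a positive Hopf link and an unknot, so
$$P_{\mathcal H}=vz+v^3z+(v^3-v^5)z^{-1}.$$
We have $s(\eta)=1$, and Theorem 1.2 gives
$$s\le1\ \text{ for every representative of }\mathcal H,\qquad t\ge0\ \text{ for every representative of the unknot}. \tag{3}$$

*Proof of Theorem 1.1.* Call a closed braid $L$ with a sub-braid $J$ an *$r$-ringed pair* if two conditions hold. First, the link type of $L$ arises from $\mathcal K$ by $r$ successive connect sums with $\mathcal H$, none of them made along a ring. Second, $J$ is $L$ without its $r$ rings.

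*Attaching rings.* Start with $L=J=K'$ and $r=0$, and apply to $J$ the moves of Lemma 2.2. The moves $\approx$ extend to $L$ by Lemma 2.3 and preserve $s(L)$.

For a negative stabilization of $J$, choose its arc to miss the rings. Conjugate $L$ so that this arc is the standard one at the last strand, and replace $L$ by $L\#\eta$. This stabilizes $J$ as required, and raises both $r$ and $s(L)$ by one.

At the end $J$ is an iterated negative stabilization of $K$. So we have an $r$-ringed pair with
$$s(L)-r\ge s(K'),\qquad t(J)\le t(K). \tag{4}$$

*Removing rings.* If $r>0$, apply Theorem 2.4 to a sphere cutting off the last copy of $\mathcal H$. This gives $L=L_1\#L_2$ and $J=J_1\#O$. Here $(L_1,J_1)$ is an $(r-1)$-ringed pair, $L_2$ represents $\mathcal H$, and $O$ is an unknot. By (3),
$$s(L_1)\ge s(L)-1,\qquad t(J_1)\le t(J).$$
Thus (4) holds for $(L_1,J_1)$, with $r-1$ in place of $r$.

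After $r$ steps we have a representative $K_0$ of $\mathcal K$ with $s(K_0)\ge s(K')$ and $t(K_0)\le t(K)$. Hence
$$2b_{\mathcal K}-2\le t(K_0)-s(K_0)\le t(K)-s(K')=c_K-c_{K'}+b_K+b_{K'}-2 .$$
Interchanging $K$ and $K'$ completes the inequality.

The sum $b_K+c_K$ has the parity of the number of components. Taking $K'$ minimal therefore shows that only the stated pairs occur. Stabilizations of $K'$ realize all of them. $\square$

### 2.3 The composite braid theorem

The moves below come from [BM1] and its erratum. We count punctures together with saddles, which removes the distinction between good and bad vertices and the exceptional case of the erratum.

*Proof of Theorem 2.4.* Let $A\subset S^3$ be the braid axis, and index the disc pages by $\theta$. We may assume that $S$ has only saddle tangencies with the pages and meets every other page in arcs, with no closed curves [IK, Theorem 2.5 and Proposition 2.6]. This is arranged by pushing fingers of $S$ across $A$, along arcs that miss $L$.

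Call the arcs *leaves* and the points of $S\cap A$ *vertices*, and let $V$ be the number of vertices. As $\theta$ increases, two kinds of *events* occur, which we place in distinct pages. At a *saddle*, two distinct leaves are surgered along a band. At a *puncture*, a strand of $L$ crosses a leaf. There are two punctures and, since $\chi(S)=2$, there are $V-2$ saddles.

If $V=2$, each page contains one leaf, and one strand crosses it and later one returns. Between the punctures, the braiding on one side commutes with that on the other. This gives the form $P\#Q$. So suppose $V>2$. We shall reduce $V$.

An event is *at* a vertex $v$ if it involves the leaf $\ell_v$ ending at $v$. A saddle is at four vertices and a puncture is at two. Since $4(V-2)+4<4V$, some vertex $v$ has at most three events.

Look along $\ell_v$ from $v$. Call an event *left* or *right* according to the side from which the strand or the other leaf arrives. Just afterwards, the strand or the other new leaf lies on the opposite side.

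A left saddle moves the far end of $\ell_v$ to the left along $A$, and a right saddle moves it to the right. There is a saddle at $v$, because $S$ is connected and $V>2$. After a full turn the far end has returned without passing $v$. So $v$ has both a left and a right saddle.

**Step 1: removing a third event.** A third event has the same side as one of these saddles and is consecutive to it at $v$. By reflection and reversal of $\theta$, we may assume that both are left events and that the saddle comes first.

Between the two events nothing crosses $\ell_v$, so we may keep it stationary. Let $w$ be its far end, and slide the later event along $\ell_v$ close to $w$. Let $X$ be the region cut off by a left push-off of $\ell_v$, enlarged by a small neighborhood of $w$ containing the later event.

The earlier saddle is undone by a band on the right of $\ell_v$, so it can be taken to occur outside $X$. During this period, what happens in $X$ is independent of what happens outside. By an isotopy changing only $\theta$-coordinates, we let everything in $X$, including the later event, happen just before that saddle.

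This is a braid isotopy of $L$ and preserves $V$. Every saddle still joins distinct leaves, so no closed curve appears. The moved event now occurs while $w$ is not joined to $v$, so it is no longer at $v$.

**Step 2: an exchange move.** Now the only events at $v$ are a left saddle at $\theta_0$ and a right saddle at $\theta_1$. The leaf $\ell_v$ ends at $w_0$ during $(\theta_0,\theta_1)$, and at $w_1\ne w_0$ during $(\theta_1,\theta_0)$.

Let $I_0\subset A$ be the interval between $v$ and $w_0$ that misses $w_1$, slightly shortened. Let $I_1$ be the interval between $w_1$ and $v$ that misses $w_0$, slightly lengthened. Choose them to be disjoint.

During $(\theta_1,\theta_0)$, a left push-off of $\ell_v$ cuts off $I_1$ and misses $L\cup S$. During $(\theta_0,\theta_1)$, a left push-off does the same for $I_0$. This last arc persists slightly beyond both saddles, since their bands lie to its right. So the circle of pages is covered by the interiors of two intervals $\Theta_0,\Theta_1$ such that $I_i$ is cut off throughout $\Theta_i$.

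Shrink the half-discs cut off by these arcs toward $A$, which we view as vertical. In a thin cylinder $Z$ around $I_0\cup I_1$, the set $L\cup S$ then consists of two pieces $F_0,F_1$, one above the other. The piece $F_i$ lies in a small ball centered on $A$, together with a flat wedge joining this ball to the side of $Z$. That wedge misses the pages of $\Theta_i$, so the two wedges lie in disjoint sectors.

Draw each ball off the axis into its own sector, slide the pieces vertically past each other, and return the balls to the axis. The net effect is a vertical translation of each piece, damped near the side of $Z$. It preserves $\theta$, so $L$ is again a closed braid and the events are as before.

In the projection along $A$, only the crossings between $F_0$ and $F_1$ are switched. For any sub-braid these have signed sum zero, since the projections of the pieces can be pulled apart with their ends fixed. Thus $b$ and $c$ are preserved for every sub-braid.

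**Step 3: cancellation.** The vertices $v$ and $w_0$ are now adjacent on $A$. During $(\theta_0,\theta_1)$, the leaf $\ell_v$ cuts off an empty half-disc. Push $S$ across the ball swept out by these half-discs.

This removes $v$, $w_0$ and the two saddles. In the pages of $(\theta_0,\theta_1)$ the leaf $\ell_v$ disappears. In the other pages, the leaves at $v$ and $w_0$ are joined. They are distinct because $w_0\ne w_1$, so no closed curve appears. Induction on $V$ finishes the proof. $\square$

### 2.4 Cabling and connect sum

Theorem 1.1 applies to every link, so for parts (2) and (3) of Theorem 1.3 it remains to find $c$.

*Proof of Theorem 1.3(3).* Apply Theorem 2.4 to a minimal representative of $\mathcal K\#\mathcal L$. It shows that a braid sum of minimal representatives is minimal. Hence
$$b_{\mathcal K\#\mathcal L}=b_{\mathcal K}+b_{\mathcal L}-1,\qquad c_{\mathcal K\#\mathcal L}=c_{\mathcal K}+c_{\mathcal L}.\qquad\square \tag{5}$$

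*Proof of Theorem 1.3(2).* We treat links as well. Suppose every component of $\mathcal L$ is knotted, and let $\mathcal L'$ be obtained by taking the $(p,q_j)$-cable of the $j$th component. As in [K1], we use Williams's theorem [W] that $b_{\mathcal L'}=p\,b_{\mathcal L}$.

Let $c_j$ be the algebraic crossing number of the $j$th component in a minimal representative of $\mathcal L$, and put $k_j=q_j-pc_j$. Replace each strand by $p$ parallel strands, and insert $(\sigma_1\cdots\sigma_{p-1})^{k_j}$ along the $j$th component. The result is a minimal representative of $\mathcal L'$, so
$$c_{\mathcal L'}=p^2c_{\mathcal L}+(p-1)\sum_j k_j .$$
For a knot this equals $(p-1)q+p\,c_{\mathcal L}$. $\square$

## 3 Non-sharpness of the Morton–Franks–Williams inequality

In this section $1,2,3$ stand for $\sigma_1,\sigma_2,\sigma_3$ in braid words, and a bar denotes an inverse. The knot $9_{42}$ is the closure of $\rho\,\bar2$, where
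$$\rho=\bar1^{2}\,3\,\bar2\,1^3\,3 .$$
We use one published computation (the table accompanying [K1, Corollary 3.6]; the method is that of [MS]):
$$\text{a 2-cable of }9_{42}\text{ has }d_+-d_-=12. \tag{6}$$
This cable needs at least seven strands. Every 2-cable of a closed 3-braid is a closed 6-braid, so $9_{42}$ has braid index 4.

### 3.1 Large deficits

The skein estimate below is Kawamuro's [K1, Section 2], in tangle form. We choose links whose primeness can be checked without hyperbolic geometry.

*Proof of Theorem 1.3(1).* Close the first strand of $\rho$ on the left and the fourth on the right, obtaining a two-string tangle $T$. The skein relation at the last letter reads $T=v^2T_-+vzT_0$.

The word of $T_-$ equals $\bar1^2\,\bar2\,\bar3\,2\,1^3$, and removing two kinks makes $T_-$ trivial. Removing one kink from $T_0$ leaves $\bar1^2\,\bar2\,1^3$ with its first strand closed.

The writhe plus the number of closed Seifert circles is $4$ for $T$, $0$ for $T_-$, and $1$ for $T_0$. With the powers of $v$ included, each term contributes $2$ in place of $4$ to the upper bound of Theorem 1.2. Thus a diagram $D$ containing $m$ copies of $T$ has $d_+\le t(D)-2m$, and
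$$\tfrac12(d_+-d_-)+1\le b_D-m. \tag{7}$$
So $9_{42}$ has positive deficit. By (5) and the multiplicativity of $P$, the sum of $m$ copies of $9_{42}$ has deficit at least $m$.

For prime links, let $m\ge2$ and take $2m+2$ parallel strands. Insert $T$ followed by a negative crossing on each of the first $m$ pairs. Let each of the last two strands encircle the first $2m$ once, and close up.

The resulting link consists of $m$ copies of $9_{42}$ and two unknots, so its braid index is at least $4m+2$. Its diagram has $4m+2$ Seifert circles. By (7), the deficit is at least $m$.

The graph of nonzero linking numbers is the complete bipartite graph $K_{2,m}$. It is connected, so the link is not split, and it stays connected when any vertex is deleted. Hence a sphere meeting one component $J$ in two points bounds a ball missing all the other components.

If the arc in that ball were knotted, $J$ would be a copy of the prime knot $9_{42}$, and the arc would have this knot type. A full twist along one of the two unknots leaves the ball intact and changes $J$ into $\rho\,2$. By (5), that knot would have braid index at least 4. But
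$$\rho\,2\sim 1^3\,2\,3\,2\,\bar1^2\,\bar2$$
destabilizes to a 3-braid. So the link is prime. Theorem 1.1 applies to all of these examples. $\square$

### 3.2 The Birman–Menasco diagram

Let $BM_{i,j,k,l}$ be the closure of $1^i\,2^j\,\bar3\,2^k\,1^l\,2\,3\,2^2\,3$; see [K2]. The following is [K1, Theorem 2.8]. The original proof uses enhanced Milnor numbers and a classification of 3-braids, which we replace by linear algebra.

**Theorem 3.1.** *The MFW inequality fails to be sharp on infinitely many of the knots $BM_{i,j,k,l}$.*

*Proof.* We begin with the destabilizations found in [K1, K2]. Put $M=2^i\,3^j\,1\,2^{k+1}\,1^l\,2\,3\,2$. The braid relations give
$$\begin{aligned}
BM_{i,j,k,l}&\sim 1^i\,\bar2\,3^j\,2^{k+1}1^l\,2\,3\,2^2\sim M\bar1,\\
M&\sim 3^{j+1}1\,2^{k+1}3^{i+1}1^l\,2\sim 2\,1\,2^l\,3^{j+1}2^{k+1}3^{i+1},\\
M1&\sim 1^i\,2\,3^j\,1^2\,2^{k+1}1^l\,2\,3\sim 1^i\,2^j\,3\,2\,1^2\,2^{k+1}1^l\,2 .
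\end{aligned}$$
Both $M$ and $M1$ therefore destabilize positively. The skein relation gives $d_+\le t(M\bar1)-2$, so the MFW bound for the braid index is at most 3.

It remains to find infinitely many of these knots with braid index 4. Put $K_n=BM_{-1,1,2n-2,-1}$, so that $K_0\sim\rho\,\bar2$. Double the strands of $K_n$ and append the power of $\sigma_1$ that gives the cable (6) when $n=0$. The result is conjugate to $GZ^n$ for fixed $G,Z\in B_8$.

By the skein relation, $v^{-c}P$ of a closed 8-braid depends linearly on its image in the Hecke algebra
$$\mathbb Q(z)[B_8]/(\sigma_r-\sigma_r^{-1}-z),$$
which is finite-dimensional. For $GZ^n$, let $f(n)$ and $g(n)$ be the coefficients in $v^{-c}P$ of the two powers of $v$ that are extreme when $n=0$. Then $f(n)g(n)$ is a linear function of $(Z\otimes Z)^n$.

Since $Z\otimes Z$ is invertible in a finite-dimensional algebra, the identity lies in the span of its powers with exponent at least $n_0$, for every $n_0$. As $f(0)g(0)\ne0$, it follows that $f(n)g(n)\ne0$ for infinitely many $n>0$.

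For these $n$, the cable has $d_+-d_-\ge12$, so $K_n$ has braid index 4. These knots are distinct by Theorem 1.1, because $c_{K_n}=2n+1$. $\square$
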